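\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[The Calder\'on problem with data on a measurable set]{On the Calder\'on problem with mixed boundary conditions and data on a measurable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Schr\"odinger equation in a bounded Lipschitz domain of dimension $n\geq 3$, with a Robin condition on one part of the boundary and a Dirichlet condition on the rest. We prove that sources and measurements on an arbitrary measurable subset of positive volume determine the domain, the smooth bulk potential and the bounded boundary potential. The set may be nowhere dense, and the potential is not assumed to be known near it. The same holds for smooth isotropic conductivities. The proof has two main ingredients. The first is a Schwarz lemma for the operator which maps solutions of one equation to solutions of the other, obtained from CGO solutions with a zero and a pole on the measurement set. The second is a strong unique continuation principle for this operator.
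\end{abstract}

\maketitle

\section{Introduction}

Partial data problems ask how much of a body has to be accessible if one wants to identify all of it. For the Calder\'on problem in dimension three and higher it was shown only very recently that any \emph{open} set suffices \cite{OAI26, CFKU26, FK26}. In this article we show that, for interior measurements in an isotropic medium, openness is not needed: any set of \emph{positive measure} suffices. We work in the setting of Covi and R\"uland \cite{CR21}, in which a bulk potential and a potential on an inaccessible part of the boundary are both unknown.

\subsection{The setting}
Let $n\geq 3$. A \emph{configuration} $(\Omega,\Sigma,V,q)$ consists of a bounded, connected Lipschitz domain $\Omega\subset\R^n$, a relatively open set $\Sigma\subset\p\Omega$ (possibly empty or all of $\p\Omega$) and real-valued potentials
\[
V\in C^\infty(\Omega)\cap L^\infty(\Omega),\qquad q\in L^\infty(\Sigma),
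\]
such that zero is not an eigenvalue of the problem
\begin{align}\label{eq:main}
\begin{split}
-\D u+Vu&=f \mbox{ in }\Omega,\\
\p_\nu u+qu&=0\mbox{ on }\Sigma,\\
u&=0\mbox{ on }\p\Omega\setminus\Sigma.
\end{split}
\end{align}
Solutions are understood weakly, in the space $\mathcal H$ of all $u\in H^1(\Omega)$ whose trace vanishes a.e.\ on $\p\Omega\setminus\Sigma$. For a measurable set $E\subset\Omega$ we consider the source-to-solution map
\[
\mathcal S^E: L^2(E)\to L^2(E),\qquad f\mapsto u|_E .
\]
Knowing $\mathcal S^E$ is the same as knowing the Green's function $G$ of \eqref{eq:main} a.e.\ on $E\times E$. We are interested in two questions.
\begin{itemize}
\item[(Q1)] Does $\mathcal S^E$ determine the configuration if $E$ merely has positive measure?
\item[(Q2)] The recent results continue the equality of two operators across a hypersurface, and so are analogues of weak unique continuation. Is there an analogue of \emph{strong} unique continuation, which starts from a single point?
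\end{itemize}

If $V$ is known near $E$, then unique continuation reduces (Q1) to the case of an open set. Without this assumption no such reduction is available. The data immediately give $V$ almost everywhere on $E$. But if $E$ is a Cantor set, then every neighbourhood of every point of $E$ meets the region where $V$ is unknown, and the difference of two Green's functions is not known to solve a homogeneous equation on any open set.

\subsection{Main results}
Our main theorem answers (Q1).

\begin{thm}\label{thm:main}
Let $(\Omega_j,\Sigma_j,V_j,q_j)$, $j=1,2$, be two configurations in $\R^n$, $n\geq3$, and let $E\subset\Omega_1\cap\Omega_2$ be a measurable set with $|E|>0$. If $\mathcal S^E_1=\mathcal S^E_2$, then $\Omega_1=\Omega_2$, $V_1=V_2$, $\Sigma_1=\Sigma_2$ up to a null set, and $q_1=q_2$ a.e.
\end{thm}

There is a corresponding statement for the conductivity equation.

\begin{cor}\label{cor:cond}
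Replace the first two lines of \eqref{eq:main} by $-\nabla\cdot\gamma\nabla u=f$ and $\gamma\p_\nu u+qu=0$, where $\gamma\in C^\infty(\overline\Omega)$ is positive and zero is not an eigenvalue. If $|E|>0$, then $\mathcal S^E$ determines $(\Omega,\Sigma,\gamma,q)$ in the sense of Theorem \ref{thm:main}.
\end{cor}

Measurements on an open piece of the boundary are a special case. The next corollary answers the second question of \cite{CR21} for the non-degenerate equation and smooth bulk potentials, in an arbitrary geometry.

\begin{cor}\label{cor:bdry}
Let $(\Omega,\Sigma,V_j,q_j)$, $j=1,2$, be configurations with $\p\Omega$ smooth and $V_j\in C^\infty(\overline\Omega)$. Let $\Sigma'\subset\p\Omega\setminus\Sigma$ be non-empty and open in $\p\Omega$. For $\varphi\in C_c^\infty(\Sigma')$ set $\Lambda_j\varphi:=\p_\nu u|_{\Sigma'}$, where $u$ solves \eqref{eq:main} with $f=0$ and with the last line replaced by $u=\varphi$. If $\Lambda_1=\Lambda_2$, then $V_1=V_2$ and $q_1=q_2$.
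\end{cor}

\begin{rmk}
Theorem \ref{thm:main} does not extend to point sources on a hypersurface. If $\Omega$ is a ball, $\Sigma=\emptyset$ and $E$ lies in a hyperplane through its centre, then $V$ and its mirror image have the same Green's function on $E\times E$. We do not treat null sets of dimension larger than $n-1$, measurable subsets of $\p\Omega$, or anisotropic media.
\end{rmk}

We turn to (Q2). Write $P_j:=-\D+V_j$ and $B_r:=B(0,r)$. For an open set $D$ let $S_j(D)$ be the space of solutions to $P_ju=0$ in $D$ whose energy norm $\|u\|_D$ is finite (see Section \ref{sec:spaces}). Equality of the data will give us a linear operator $T$ which maps $S_2(O)$, for some ball $O$, to solutions of $P_1w=0$. We measure how far $T$ is from the identity by
\begin{align}\label{eq:N}
N(x,r):=\sup\{|Tu(x)-u(x)|:\ u\in S_2(O),\ \|u\|_{B(x,r)}\leq 1\}\in[0,\infty].
\end{align}
Thus $N(x,r)<\infty$ means that $Tu(x)$ is controlled by the values of $u$ within distance $r$ of $x$.

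\begin{thm}[Strong unique continuation]\label{thm:SUCP}
There are constants $\kappa,\eta_1>0$ and $m_1\geq1$, depending only on $n\geq3$, with the following property. Let $O\supset B_4$ be a ball and let $V_1,V_2\in C^\infty(\overline O)$ satisfy $\|V_j\|_{C^1(B_4)}\leq\kappa$. Let $T$ be a linear map from $S_2(O)$ to the solutions of $P_1w=0$ in $B_1$. Assume that
\begin{itemize}
\item[(i)] $N(x,\eta_1|x|^{m_1})$ is locally bounded in $B_1\setminus\{0\}$,
\item[(ii)] for every $\sigma\geq1$ we have $N(x,|x|^\sigma)=O(|x|^\infty)$ as $x\to0$.
\end{itemize}
Then $V_1=V_2$ in $B_{1/10}$.
\end{thm}

The two theorems are linked by a Schwarz lemma (Proposition \ref{prop:Schwarz}). A planar model explains the name. If $Tu(z)=u(z+F(z))$ with $F$ holomorphic, then the range of $T$ at $z$ is $|F(z)|$, and zeros of $F$ force $|F|$ to be small nearby. In any dimension we prove the following: if $T$ has range $\rho$ in the unit ball and $E$ is $\delta$-dense there, then $T$ has range $C\delta^2\rho$ in the ball of half the radius. Moreover, the norm of $T$ grows only by a factor independent of $\rho$. Iterating this at a density point of $E$ gives (ii).

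\subsection{Connection to the literature}
The full data problem in dimension $n\geq3$ was solved by Sylvester and Uhlmann \cite{SU87} by means of complex geometric optics (CGO) solutions. For a long time, partial data results in these dimensions required either geometric conditions \cite{KSU07, I07} or knowledge of the potential near the boundary \cite{AU04}. Covi and R\"uland \cite{CR21} added an unknown Robin coefficient. They recovered bounded bulk and boundary potentials in two situations: when the bulk potential is compactly supported, and for a degenerate equation with a flat Robin part and data on the entire remaining boundary.

In 2026, OpenAI \cite{OAI26} proved that one open boundary patch determines a smooth metric. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU26} simplified the argument and included magnetic and electric potentials. Feizmohammadi and Krupchyk \cite{FK26} gave a different proof in the isotropic case. These are the works closest to ours. Each starts from an open measurement set, and the continuation theorems in \cite{OAI26, CFKU26} assume that the operators agree on one side of a hypersurface.

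Our proof of Theorem \ref{thm:SUCP} owes much to the first two of these papers. From \cite{OAI26} we take the mixed Green kernel, its continuation (Lemma \ref{lem:Hartogs}), the regularized power used as a radius, and the use of low order moments. From \cite{CFKU26} we take the idea of estimating the kernel by an integration by parts on the product, based on the convexity of a negatively curved distance, and of controlling the outer cut-off by a Green representation. The resulting formula is a Pestov type identity, cf.\ \cite{PS88}. What is new here is the estimate for radii which degenerate at a point, the construction of $T$ from a measurable set, and the Schwarz lemma. The weights in the latter are M\"obius images of the logarithmic weight of \cite{KSU07}, see also \cite{DKSU09}. We treat them by spherical harmonics, as in \cite{JK85, NS10}.

Measurable sets are familiar from control theory \cite{AEWZ14}, from the inverse Robin problem \cite{BBL16} and from the fractional Calder\'on problem \cite{GRSU20}. There they enter through unique continuation for a single function. For the planar Calder\'on problem, countably many point measurements suffice if the conductivity is known near the boundary \cite{HPS12}. On the other hand, Harrach \cite{H26} showed that a boundary set of positive length need not determine a bounded measurable planar conductivity.

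\subsection{Organization of the remainder of the article}
Section \ref{sec:not} contains the notation, the results which we quote and the CGO solutions. In Section \ref{sec:transfer} we construct $T$. The Schwarz lemma is proved in Section \ref{sec:Schwarz} and Theorem \ref{thm:SUCP} in Section \ref{sec:SUCP}. In Section \ref{sec:proofs} we deduce Theorem \ref{thm:main} and its corollaries.

\section{Notation and Auxiliary Results}\label{sec:not}

\subsection{Function spaces}\label{sec:spaces}
Functions are real-valued. Constants denoted by $C$ depend only on $n$; further dependences are shown by subscripts. For an open set $D\subset\R^n$ we put
\[
\|u\|_D:=\inf\{\|\nabla U\|_{L^2(\R^n)}:\ U\in\dot H^1(\R^n),\ U|_D=u\}.
\]
This norm increases with $D$. For a ball of radius $r$ it is comparable to $\|\nabla u\|_{L^2(D)}+r^{-1}\|u\|_{L^2(D)}$. The norm of a linear functional $\mu$ on $S_j(D)$ is also written $\|\mu\|_D$. We set $2^*:=\frac{2n}{n-2}$ and $2_*:=\frac{2n}{n+2}$. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives.

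A \emph{joint solution} is a smooth function $K(x,y)$ with $P_{1,x}K=P_{2,y}K=0$. Joint solutions have the unique continuation property, since $P_{1,x}+P_{2,y}$ is a Schr\"odinger operator.

If $V\in C_c^\infty(\R^n)$ is supported in a given ball and is small in $L^\infty$, then $-\D+V$ has a symmetric Green's function $\tilde G$ on $\R^n$. It maps $L^{2_*}$ boundedly to $\dot H^1$ and satisfies $|\nabla^k\tilde G(x,y)|\leq C|x-y|^{2-n-k}$ for $k=0,1$.

\subsection{Results from the literature}
The first result is due to Logunov and Malinnikova \cite{LM18}. It is stated there for divergence form equations with Lipschitz coefficients. We reduce to that case by dividing by a positive solution.

\begin{lem}[Propagation of smallness]\label{lem:LM}
Let $D$ be bounded, open and connected, let $K\subset D$ be compact and let $c>0$. There are $C'>0$ and $\gamma\in(0,1)$, depending only on $D,K,c$, such that
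\[
\sup_K|u|\leq C'\big(\sup_F|u|\big)^\gamma\big(\sup_D|u|\big)^{1-\gamma}
\]
whenever $F\subset K$, $|F|\geq c$, and $(-\D+V)u=0$ in $D$ with $\|V\|_{L^\infty}$ small in terms of $D$.
\end{lem}

In particular, a solution on a connected open set which vanishes on a set of positive measure vanishes identically.

\begin{lem}[Runge approximation, \cite{L56, M56}]\label{lem:Runge}
If $B\Subset O$ are balls and $V_2\in C^\infty(\overline O)$, then $S_2(O)$ is dense in $S_2(B)$.
\end{lem}

\begin{rmk}\label{rmk:ext}
Suppose that $N(\cdot,r)$ in \eqref{eq:N} is bounded near $x_0$. By Lemma \ref{lem:Runge}, for $x$ near $x_0$ the map $u\mapsto Tu(x)-u(x)$ extends uniquely to a functional $\nu_x$ on $S_2(B(x,r))$, of norm $N(x,r)$. If $P_2u=0$ near $\overline{B(x_0,r)}$, then $x\mapsto u(x)+\nu_x(u)$ is, near $x_0$, a uniform limit of functions $Tu_k$. Hence it solves $P_1w=0$.
\end{rmk}

The last result is a special case of \cite[Proposition 3.3]{OAI26}, in the form given in \cite[Proposition 2.2]{CFKU26}.

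\begin{lem}[Continuation of joint solutions]\label{lem:Hartogs}
Let $g$ be a smooth metric conformal to the Euclidean one. Let $\ell(x,y)$ be smooth near $(x_0,y_0)$ with $|\nabla_x\ell|_g=|\nabla_y\ell|_g=1$, and put $X:=(\nabla_x\ell,-\nabla_y\ell)$. Assume that at $(x_0,y_0)$ the Hessian with respect to $g\oplus g$ satisfies
\[
\Hess\ell(X,X)+\Hess\ell(v,v)>0
\]
for all $v=(v_1,v_2)$ with unit vectors $v_1\perp\nabla_x\ell$, $v_2\perp\nabla_y\ell$. Then every joint solution given on $\{\ell>\ell(x_0,y_0)\}$ near $(x_0,y_0)$ extends as a joint solution to a neighbourhood of $(x_0,y_0)$.
\end{lem}

\subsection{CGO solutions with a zero and a pole}\label{sec:CGO}
For $a\neq b$ let
\[
\phi(x):=\log\frac{|x-a|}{|x-b|},\qquad D_t:=\{\phi<t\}\ni a .
\]
We also allow $b=\infty$, with $\phi=\log|x-a|$. A M\"obius map sending $a,b$ to $0,\infty$ identifies $(\R^n\cup\{\infty\})\setminus\{a,b\}$ conformally with the cylinder $\R\times S^{n-1}$, on which $s=\phi$ is the first coordinate. Put $\hat u:=|\nabla\phi|^{-\frac{n-2}{2}}u$ and $\Lambda:=(-\D_{S^{n-1}}+\frac{(n-2)^2}{4})^{1/2}$. The equation $(-\D+V)u=0$ becomes
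\[
(\p_s^2-\Lambda^2)\hat u=W\hat u,\qquad W:=|\nabla\phi|^{-2}V .
\]
By conformal invariance of the energy and even reflection in $s=t$, the norm $\|u\|_{D_t}^2$ agrees up to a factor two with
\[
\mathcal E_t(\hat u):=\int_{\{s<t\}}|\p_s\hat u|^2+|\Lambda\hat u|^2 .
\]
Let $(Y_k)$ be an orthonormal basis of spherical harmonics, with $\Lambda Y_k=\lambda_kY_k$ and $\lambda_k\in\frac{n-2}{2}+\mathbb N_0$. We write $[W]:=\int_\R\sup_{S^{n-1}}|W(s,\cdot)|\,ds$.

\begin{prop}\label{prop:CGO}
Let $V\in C_c^\infty(\R^n)$ and let $[W]$ be small in terms of $n$. Then there are solutions $u_k$ of $(-\D+V)u_k=0$ in $\R^n\setminus\{b\}$ such that $e^{-\lambda_ks}\hat u_k(s,\cdot)$ is bounded in $L^2(S^{n-1})$ and tends to $Y_k$ as $s\to-\infty$. For every $t$, each solution in $D_t$ with $\|u\|_{D_t}<\infty$ has a unique norm convergent expansion $u=\sum c_ku_k$, and
\begin{align}\label{eq:Riesz}
C^{-1}\|u\|^2_{D_t}\leq\sum_k\lambda_ke^{2\lambda_kt}c_k^2\leq C\|u\|_{D_t}^2 .
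\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: A Green operator.} For an eigenvalue $\lambda$ of $\Lambda$ set $\|F\|_{p,\lambda}:=\|e^{-\lambda s}F\|_{L^p(\R;L^2(S^{n-1}))}$. Let $R_\lambda$ act on the eigenspace with eigenvalue $\mu$ as convolution in $s$ with
\[
g_\mu(s):=\frac{\sinh(\mu s)}{\mu}\mathbf 1_{\{s>0\}}\quad\mbox{if }\mu\leq\lambda,\qquad g_\mu(s):=-\frac{e^{-\mu|s|}}{2\mu}\quad\mbox{if }\mu>\lambda .
\]
Then $(\p_s^2-\Lambda^2)R_\lambda F=F$ and $(\lambda+\mu)|g_\mu|+|g_\mu'|\leq2e^{\lambda s}$. Hence, with the gradient and divergence of the cylinder,
\begin{align}\label{eq:R}
\lambda\|R_\lambda F\|_{\infty,\lambda}+\|\nabla R_\lambda F\|_{\infty,\lambda}\leq C\|F\|_{1,\lambda},\qquad\|R_\lambda\di F\|_{\infty,\lambda}\leq C\|F\|_{1,\lambda}.
\end{align}
Since $\mu>\lambda$ implies $\mu\geq\lambda+1$, we also have $e^{-\lambda s}R_\lambda F\to0$ as $s\to-\infty$.

Suppose that $(\p_s^2-\Lambda^2)v=F$, that $\|v\|_{\infty,\lambda}+\|F\|_{1,\lambda}<\infty$, and that $e^{-\lambda s}v\to Y\in\ker(\Lambda-\lambda)$ as $s\to-\infty$. Then
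\begin{align}\label{eq:rep}
v=e^{\lambda s}Y+R_\lambda F .
\end{align}
Indeed, each mode of the difference solves the homogeneous equation, is $O(e^{\lambda s})$ on $\R$ and is $o(e^{\lambda s})$ at $-\infty$.

\medskip
\emph{Step 2: Construction.} For $Y\in\ker(\Lambda-\lambda)$ we solve $v_Y=e^{\lambda s}Y+R_\lambda(Wv_Y)$ by a Neumann series, and put $\hat u_k:=v_{Y_k}$. The function $u_k$ is bounded near $a$, so it solves the equation there too. By \eqref{eq:R},
\[
\mathcal E_t(v_Y-e^{\lambda s}Y)^{1/2}\leq C[W]\lambda^{-1}\mathcal E_t(e^{\lambda s}Y)^{1/2}.
\]

\medskip
\emph{Step 3: The expansion.} The free solutions $e^{\lambda_ks}Y_k$ are orthogonal for $\mathcal E_t$ and have energy $\lambda_ke^{2\lambda_kt}$. The sum of $\lambda^{-2}$ over the \emph{distinct} eigenvalues is finite. By Step 2 and the Cauchy--Schwarz inequality, the map $\sum c_ke^{\lambda_ks}Y_k\mapsto\sum c_k\hat u_k$ therefore differs from the inclusion by at most $C[W]$ in the energy norm. This gives \eqref{eq:Riesz}.

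The trace at $s=t$ maps the free solutions isometrically onto $H^{1/2}(S^{n-1})$, normed by $\|\Lambda^{1/2}\cdot\|_{L^2}$. By perturbation, the traces of the sums $\sum c_k\hat u_k$ also fill this space. A finite energy solution with zero trace vanishes, because $\int_{\{s<t\}}|W|v^2\leq C[W]\mathcal E_t(v)$. Thus every finite energy solution is such a sum.
\end{proof}

\begin{cor}\label{cor:three}
Let $0<r_1<r_2$, and let $V_2$ be smooth in $B(a,2r_2)$ with $r_2^2\|V_2\|_{L^\infty}$ small in terms of $n$. Then every bounded functional $\mu$ on $S_2(B(a,r_1))$ satisfies
\[
\|\mu\|_{B(a,r_1^{t}r_2^{1-t})}\leq C\|\mu\|_{B(a,r_1)}^{t}\|\mu\|_{B(a,r_2)}^{1-t},\qquad 0<t<1 .
\]
\end{cor}

\begin{proof}
Cut off $V_2$ and take $b=\infty$. By \eqref{eq:Riesz}, $\|\mu\|^2_{B(a,r)}$ is comparable to $\sum\lambda_k^{-1}r^{-2\lambda_k}\mu(u_k)^2$ for $r_1\leq r\leq r_2$. Now apply H\"older's inequality.
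\end{proof}

\section{Transfer of Solutions from a Measurable Set}\label{sec:transfer}

In this and the next section we consider two configurations with $G_1=G_2$ a.e.\ on $E\times E$. Let $Z$ be the set of points of $\Omega_1\cap\Omega_2$ at which $E$ has density one, and let $h:=V_1-V_2$. The set $Z$ has density one at each of its points. Hence a smooth function which vanishes on $Z$ is flat on $Z$.

\begin{lem}\label{lem:flat}
The function $h$ is flat on $Z$. If $f$ is a distribution supported at a point $b\in Z$, then $G_1f-G_2f$ is smooth in $\Omega_1\cap\Omega_2$ and vanishes on $Z$.
\end{lem}

\begin{proof}
By continuity, $G_1-G_2$ vanishes on $Z\times Z$ off the diagonal, and so it is flat there. The equations give $h(x)G_1(x,y)=0$ for $x\neq y$ in $Z$. Taking $y$ close to $x$ we get $h(x)=0$.

The flatness also gives $G_1f=G_2f$ on $Z\setminus\{b\}$. Finally, $P_1(G_1f-G_2f)=-hG_2f$. The right hand side is smooth, because $h$ is flat at $b$ and each derivative of $G_2f$ grows at most like a power of $|x-b|^{-1}$.
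\end{proof}

We say that a solution in a punctured neighbourhood of $b$ has a \emph{pole} at $b$ if it grows at most like a power of $|x-b|^{-1}$. For the operator $P_2$ such a solution has the form
\begin{align}\label{eq:pole}
u=G_2f+u',\qquad \operatorname{supp}f\subset\{b\},
\end{align}
where $u'$ solves the equation also at $b$.

\begin{defi}
Let $P_2u=0$ in an open set $D$. A \emph{partner} of $u$ in $D$ is a solution of $P_1w=0$ in $D$ with $w=u$ on $Z\cap D$. If $u$ has a pole at $b\in Z\cap D$, we ask this in $D\setminus\{b\}$ and require in addition that $w-u$ extend smoothly across $b$.
\end{defi}

If $D$ is connected and meets $Z$, then partners are unique by Lemma \ref{lem:LM}. In particular they depend linearly on $u$.

From now on we assume that $0\in\Omega_1\cap\Omega_2$ and that one of the following holds:
\begin{itemize}
\item[(a)] $0\in Z$,
\item[(b)] $Z$ contains an open ball which has $0$ on its boundary.
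\end{itemize}
Working \emph{at scale $r$} means replacing $Z$, $V_j$, $G_j$ by $r^{-1}Z$, $r^2V_j(r\,\cdot)$, $r^{n-2}G_j(r\,\cdot,r\,\cdot)$, without changing the notation. On any fixed ball, at all sufficiently small scales, the $V_j$ are as small as we wish in $C^1$, and we have $|G_j(x,y)|\leq C|x-y|^{2-n}$ and $|Z\cap B_t|\geq|B_t|/3$. We put
\[
\Gamma:=\{3/4<|x|<1\}.
\]

\begin{prop}\label{prop:seed}
There is $R=R(n)>16$ such that, with $\theta:=1/(8R)$, the following holds at all sufficiently small scales.
\begin{itemize}
\item[(i)] Every $u\in S_2(B_R)$ has a partner $w$ in $B_1$, and $\sup_{B_1}|w|\leq C\|u\|_{B_R}$.
\item[(ii)] Every solution of $P_2u=0$ in $B_{2R}$ with a pole at $b\in Z\cap B_{\theta/2}$ has a partner $w$ in $B_1$, and $\sup_\Gamma|w|\leq C\|u\|_{B_R\setminus\overline{B_\theta}}$.
\end{itemize}
\end{prop}

\begin{proof}
In Steps 1 and 2 we rescale, so that $\|u\|_{B_1}=1$ and the partner is sought in $B_\epsilon$, where $\epsilon=1/R$.

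\medskip
\emph{Step 1: Quantitative Runge approximation.} We argue by duality, as in \cite{RS19}. Choose a compact set $F\subset Z\cap\{1\leq|x|\leq3\}$ with $|F|\geq|B_1|$. For $g\in L^2(B_{2\epsilon})$ let $v:=G_2g$ and $\mu(z):=\int gz$.

Green's formula with a cut-off gives $\|\mu\|_{B_1}\leq C\sup_{1/2\leq|x|\leq1}|v|$. Since $v(x)=\mu(G_2(x,\cdot))$, we also have $|v|\leq C\|\mu\|_{B_{1/8}}$ on $\{1/4<|x|<4\}$. Lemma \ref{lem:LM} on this annulus and Corollary \ref{cor:three} yield
\[
\|\mu\|_{B_1}\leq C\big(\sup_F|v|\big)^\gamma\|\mu\|_{B_{1/8}}^{1-\gamma},\qquad
\|\mu\|_{B_{1/8}}\leq C\|\mu\|_{B_1}^{1-t}\|g\|_{L^2}^t,\qquad t:=\frac{\log8}{\log(1/(2\epsilon))}.
\]
Therefore $\|\mu\|_{B_1}\leq C(\sup_F|v|)^{1-\beta}\|g\|_{L^2}^\beta$ with $\beta:=\frac{t(1-\gamma)}{\gamma+t(1-\gamma)}$. Note that $\beta\to0$ as $\epsilon\to0$. For every $k\in\mathbb N_0$ it follows that
\[
\Big|\int gu\Big|\leq C2^{\beta k}\sup_F|G_2g|+C2^{-(1-\beta)k}\|g\|_{L^2}.
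\]
By the Hahn--Banach theorem there are signed measures $f_k$ on $F$ with
\[
\|f_k\|\leq C2^{\beta k},\qquad\|u-G_2f_k\|_{L^2(B_{2\epsilon})}\leq C2^{-(1-\beta)k}.
\]

\medskip
\emph{Step 2: Proof of (i).} The functions $w_k:=G_1f_k$ agree with $G_2f_k$ on $Z\cap B_\epsilon$. Thus $|w_{k+1}-w_k|$ is at most $C_\epsilon2^{-(1-\beta)k}$ on $Z\cap B_\epsilon$, and at most $C2^{\beta k}$ on $B_{2\epsilon}$. After rescaling, Lemma \ref{lem:LM} gives
\[
\sup_{B_\epsilon}|w_{k+1}-w_k|\leq C_\epsilon2^{(\beta-\gamma')k},
\]
where $\gamma'>0$ does not depend on $\epsilon$. We fix $\epsilon$ so small that $\beta<\gamma'$. Then $w_k$ converges uniformly in $B_\epsilon$ to a partner of $u$ with the required bound.

\medskip
\emph{Step 3: Proof of (ii).} We return to the scaling of the statement and decompose $u$ as in \eqref{eq:pole}. Let $w'$ be the partner of $u'$ from (i). By Lemma \ref{lem:flat}, $w:=G_1f+w'$ is a partner of $u$. Normalize $\|u\|_{B_R\setminus\overline{B_\theta}}=1$.

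Let $\chi\in C_c^\infty(B_{3\theta})$ equal one on $B_{2\theta}$. If $P_2z=0$ in $B_{4\theta}$, then
\begin{align}\label{eq:fz}
|\langle f,z\rangle|=\Big|\int u\,[P_2,\chi]z\Big|\leq C\sup_{B_{4\theta}}|z| .
\end{align}
Taking $z=G_2(x,\cdot)$ we get $|G_2f|\leq C$ on $B_{2R}\setminus B_{1/2}$. Hence $\|u'\|_{B_R\setminus\overline{B_1}}\leq C$. The energy estimate gives $\|u'\|_{B_R}\leq C$, and so $|w'|\leq C$.

For $x\in\Gamma$ we apply (i) to $G_1(x,\cdot)\in S_1(B_{1/2})$, at a smaller scale and with the two equations interchanged. This gives a solution of $P_2z=0$ in $B_{4\theta}$ with $|z|\leq C$ such that $z-G_1(x,\cdot)$ is flat at $b$. Thus $G_1f(x)=\langle f,z\rangle$, which is bounded by \eqref{eq:fz}.
\end{proof}

We now fix one small scale, at which Proposition \ref{prop:seed} holds and Corollary \ref{cor:three} applies with $|a|<1$ and $r_2=R+1$. We take it as the unit scale. For $u\in S_2(B_R)$ we let $Tu$ be the partner in $B_1$, and we define $N$ by \eqref{eq:N} with $O=B_R$. At smaller scales, $T$ and $N$ denote the dilated objects.

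\section{A Schwarz Lemma for the Transfer Operator}\label{sec:Schwarz}

Let $e_1,\dots,e_{2n}$ be the standard unit vectors and their negatives. A \emph{$\delta$-cluster} consists of points $b,a_1,\dots,a_{2n}\in Z$ such that $|a_i-b-\delta e_i|\leq\frac{\delta}{10n}$, $B(b,100n\delta)\subset B_{5/8}$, and the annulus
\[
A:=\{3n\delta<|x-b|<100n\delta\}
\]
meets $Z$. We put $\phi_i(x):=\log(|x-a_i|/|x-b|)$. The gradients of these weights have size $\delta$ on $\Gamma$ and size $\delta^{-1}$ on $A$. This is the source of the gain $\delta^2$.

\begin{prop}[Schwarz lemma]\label{prop:Schwarz}
There are $c_0,C_0>0$, depending only on $n$, such that for each $\delta$ the following holds at all sufficiently small scales. Consider a $\delta$-cluster, a number $c\in(0,c_0]$ and a function $M\in L^2(\Gamma)$. Assume that every solution of $P_2u=0$ in $B_{2R}$ with a pole at $b$ has a partner $w$ in $B_1$ with
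\begin{align}\label{eq:hyp}
|w(x)|\leq M(x)\|u\|_{B_R\cap\{\phi_i<\phi_i(x)+c\}}\qquad\mbox{for }x\in\Gamma,\ 1\leq i\leq2n.
\end{align}
Then $N(\cdot,C_0c\delta)$ is bounded on $A$, and
\[
\|N(\cdot,C_0c\delta)\|_{L^2(A)}\leq C_\delta\big(\|M\|_{L^2(\Gamma)}+c^{-n}\big).
\]
\end{prop}

We stress that neither $C_\delta$ nor the admissible scales depend on $c$.

\begin{proof}
We multiply $V_1,V_2$ by a cut-off which equals one on $B_{2R}$ and is supported in $B_{3R}$. Let $\tilde G$ be the Green's function of the resulting operator $P_2$ on $\R^n$. For each weight $\phi_i$ the potentials on the cylinder satisfy $[W_j]\leq C_\delta\|V_j\|_{L^\infty}$. So Proposition \ref{prop:CGO} applies at small scales.

\medskip
\emph{Step 1: A maximum principle for the partners of the CGO solutions.} Fix $i$ and write $\phi=\phi_i$. Let $u_k$ be the CGO solutions for $V_2$. They have a pole at $b$, so they have partners $w_k$. We apply \eqref{eq:hyp} to finite linear combinations of the $u_k$. By \eqref{eq:Riesz} and duality,
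\begin{align}\label{eq:outer}
\sum_k\lambda_k^{-1}e^{-2\lambda_k(\phi(x)+c)}w_k(x)^2\leq CM(x)^2\qquad\mbox{for }x\in\Gamma .
\end{align}
Let $\chi\in C_c^\infty(B_1)$ equal one near $\overline{B_{3/4}}$. On the cylinder, $v:=\chi\hat w_k$ solves
\[
(\p_s^2-\Lambda^2)v=W_1v+2\di(\hat w_k\nabla\chi)-\hat w_k\D\chi .
\]
The difference $w_k-u_k$ is flat at $a_i$ and bounded near $b$. Hence $\|v\|_{\infty,\lambda_k}<\infty$ and $e^{-\lambda_ks}v\to Y_k$ as $s\to-\infty$, so \eqref{eq:rep} holds. Using \eqref{eq:R} and absorbing the term with $W_1$, we find
\[
\|v\|_{\infty,\lambda_k}\leq C+C_\delta\|e^{-\lambda_k\phi}w_k\|_{L^2(\Gamma)} .
\]
Since $\sum_k\lambda_k^{-1}e^{-2\lambda_kc}\leq Cc^{2-n}$, this and \eqref{eq:outer} imply
\begin{align}\label{eq:inner}
\sum_k\lambda_k^{-1}e^{-2\lambda_kc}\|\chi\hat w_k\|^2_{\infty,\lambda_k}\leq C_\delta\big(\|M\|_{L^2(\Gamma)}+c^{-n}\big)^2 .
\end{align}
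Define
\[
M_i(x)^2:=\sum_k\lambda_k^{-1}e^{-2\lambda_k(\phi(x)+2c)}w_k(x)^2 .
\]
By \eqref{eq:inner}, $\|M_i\|_{L^2(A)}\leq C_\delta(\|M\|_{L^2(\Gamma)}+c^{-n})$. Also, $M_i$ is bounded on $A$. This follows from \eqref{eq:inner} and interior estimates for $w_k$ on balls on which $\phi$ varies by less than $c$.

For $u=\sum c_ku_k\in S_2(D_t)$ we put $T_iu:=\sum c_kw_k$. By \eqref{eq:Riesz} this series converges uniformly on $A\cap D_{t-2c}$. Its sum is a partner of $u$ there, and
\begin{align}\label{eq:Ti}
|T_iu(x)|\leq CM_i(x)\|u\|_{D_t}.
\end{align}

\medskip
\emph{Step 2: Gluing.} For $x\in A$ let $Q_i(x):=\{y:\phi_i(y)>\phi_i(x)+2c\}$, a set which contains $b$. Define
\[
K_i(x,y):=T_i[\tilde G(\cdot,y)](x),\qquad x\in A,\ y\in Q_i(x).
\]
This is a joint solution, and $K_i=\tilde G$ if $x\in Z$. For $f\in C_c^\infty(Q_i(x))$ we have $\int K_i(x,y)f(y)\,dy=T_i[\tilde Gf](x)$. So \eqref{eq:Ti} gives
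\begin{align}\label{eq:Ki}
\|K_i(x,\cdot)\|_{L^{2^*}(Q_i(x))}\leq CM_i(x).
\end{align}
For $y$ close to $b$, all the $K_i(\cdot,y)$ are partners of $\tilde G(\cdot,y)$ in the whole of $A$, so they coincide. Up to the point $\infty$, the set $Q_i(x)\cap Q_j(x)$ is the intersection of two round balls in $\R^n\cup\{\infty\}$. It is therefore connected. By unique continuation in $y$, the $K_i$ combine to one joint solution $K$, defined for $x\in A$ and $y\in\bigcup_iQ_i(x)$.

\medskip
\emph{Step 3: The complement of $\bigcup_iQ_i(x)$ is small.} Let $z^*:=\delta(z-b)/|z-b|^2$. Then $\phi_i(z)=\log|z^*-a_i^*|+\mathrm{const}$ and $|a_i^*-e_i|\leq\frac1{9n}$. For $x\in A$ we have $\frac1{100n}<|x^*|<\frac1{3n}$.

If $y\notin\bigcup_iQ_i(x)$, then $|y^*-a_i^*|^2\leq e^{4c}|x^*-a_i^*|^2$. Hence $(x^*-y^*)\cdot(a_i^*-x^*)\leq Cc$ for all $i$. Choose $i$ with $(x^*-y^*)\cdot e_i\geq n^{-1/2}|x^*-y^*|$. For this $i$ the left hand side is at least $|x^*-y^*|/(2n)$. Thus $|x^*-y^*|\leq Cc$. If $c_0$ is small and $C_0$ is large, then
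\[
|x-y|=\delta\frac{|x^*-y^*|}{|x^*||y^*|}\leq\frac{r}{4},\qquad r:=C_0c\delta .
\]

\medskip
\emph{Step 4: Conclusion.} Let $u$ be in the domain of $T$. For $x\in A$ let $\chi_x\in C_c^\infty(B(x,r))$ be a standard cut-off equal to one on $B(x,r/2)$, and put
\[
w(x):=\int K(x,y)\,[P_2,\chi_x]u(y)\,dy .
\]
By Green's formula this does not depend on the cut-off, which may thus be taken locally independent of $x$. Hence $P_1w=0$ in $A$. For $x\in Z$ we have $w(x)=\tilde GP_2(\chi_xu)(x)=u(x)$. So $w=Tu$ in $A$.

Finally, $\|[P_2,\chi_x]u\|_{L^{2_*}}\leq Cr\|[P_2,\chi_x]u\|_{L^2}\leq C\|u\|_{B(x,r)}$. By \eqref{eq:Ki}, $|Tu(x)|\leq C\sum_iM_i(x)\|u\|_{B(x,r)}$. Since $|u(x)|\leq Cr^{1-n/2}\|u\|_{B(x,r)}$, the claim follows.
\end{proof}

\begin{cor}\label{cor:start}
Let $\delta$ be small in terms of $n$. At all sufficiently small scales, $N(\cdot,C\delta^2)$ is bounded on the annulus of every $\delta$-cluster contained in $B_{\theta/2}$.
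\end{cor}

\begin{proof}
We have $|\phi_i|\leq C\delta$ outside $B_\theta$. So Proposition \ref{prop:seed} (ii) gives \eqref{eq:hyp} with $c=C\delta$ and constant $M$.
\end{proof}

\begin{prop}\label{prop:infinite}
In case \textup{(a)} we have $N(x,|x|^\sigma)=O(|x|^\infty)$ as $x\to0$, for every $\sigma\geq1$.
\end{prop}

\begin{proof}
Given a small $\delta$, at all sufficiently small scales every ball of radius $\frac{\delta}{10n}$ in $B_1$ meets $Z$. For each $x_0\in B_{1/2}$ there is then a $\delta$-cluster within distance $10n\delta$ of $x_0$ whose annulus contains $B(x_0,\delta)$.

\medskip
\emph{Step 1: Initialization.} We cover $B_{\theta/4}$ by finitely many such annuli and apply Corollary \ref{cor:start} with $C\delta^2\leq\theta/160$. After a further dilation, we see that $N(\cdot,1/40)$ is bounded on $B_1$ at all sufficiently small scales.

\medskip
\emph{Step 2: Improvement.} Suppose that at some small scale $N(\cdot,\rho)$ is bounded on $B_1$, where $\rho\leq1/40$. Let $\mu_x(u):=u(x)+\nu_x(u)$, with $\nu_x$ from Remark \ref{rmk:ext}. Note that $\nu_x=0$ for $x\in Z$.

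Consider a $\delta$-cluster and a solution $u=G_2f+u'$ in $B_{2R}$ with a pole at $b$. By Lemma \ref{lem:flat}, $w(x):=G_1f(x)+\mu_x(u')$ is a partner of $u$ in $B_1$. The set $B_1\setminus\overline{B(b,2\rho)}$ is connected, meets $Z$ and contains $\Gamma$. On it, $G_1f(x)$ and $\mu_x(G_2f)$ are both partners of $G_2f$, so they agree. Hence
\[
|w(x)|=|\mu_x(u)|\leq\big(N(x,\rho)+C\rho^{1-n/2}\big)\|u\|_{B(x,\rho)}\qquad\mbox{for }x\in\Gamma .
\]
Since $|\nabla\phi_i|\leq C\delta$ on these balls, \eqref{eq:hyp} holds with $c=C\delta\rho$. We cover $B_{1/2}$ by $C_\delta$ annuli. Proposition \ref{prop:Schwarz} shows that $N(\cdot,C\delta^2\rho)$ is bounded on $B_{1/2}$ and that
\begin{align}\label{eq:step}
\|N(\cdot,C\delta^2\rho)\|_{L^2(B_{1/2})}\leq C_\delta\big(\|N(\cdot,\rho)\|_{L^2(B_1)}+\rho^{-n}\big).
\end{align}

\medskip
\emph{Step 3: Iteration.} Given $\sigma$, choose $\delta$ with $2C\delta^2\leq2^{-\sigma}$, and then a sufficiently small scale $r_0$. We apply \eqref{eq:step} successively at the scales $r_k:=2^{-k}r_0$. At the unit scale this gives
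\[
\|N(\cdot,\rho_k)\|_{L^2(B_{r_k})}\leq J^{k+1},\qquad\rho_k:=2^{-\sigma k}r_k/40,
\]
with $J$ independent of $k$. By interior estimates for $Tu$,
\[
N(x,2\rho)\leq C\rho^{-n/2}\big(\|N(\cdot,\rho)\|_{L^2(B(x,\rho))}+1\big).
\]
Use this with $\rho=\rho_k$ and $r_{k+2}\leq|x|<r_{k+1}$. We conclude that for each $\sigma$ there is $J_\sigma$ with $N(x,|x|^\sigma)\leq|x|^{-J_\sigma}$ for all small $x\neq0$.

\medskip
\emph{Step 4: Flatness.} For $u\in S_2(B_R)$ the function $Tu-u$ is flat at $0$, and each of its derivatives on $B_{1/2}$ is bounded by a multiple of $\|u\|_{B_R}$. Hence $\|\nu_x\|_{B(x,R+1)}=O(|x|^\infty)$. We apply Corollary \ref{cor:three} to $\nu_x$, with centre $x$ and radii $|x|^{2\sigma}<|x|^\sigma<R+1$. The exponent $t$ tends to $1/2$ as $x\to0$. So the claim follows from Step 3, used with $2\sigma$.
\end{proof}

\section{Strong Unique Continuation -- Resolution of the Question (Q2)}\label{sec:SUCP}

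In this section we prove Theorem \ref{thm:SUCP}. We put $m:=2n+9$, $m_1:=2m$ and $\eta_1:=\eta/30$, where $\eta>0$ will be chosen small in terms of $n$. As before, $h=V_1-V_2$.

Let $\tilde G$ be the Green's function on $\R^n$ for the potential obtained by multiplying $V_2$ by a cut-off which equals one on $B_3$ and is supported in $B_4$. In the variable $y$, $P_2$ refers to this potential. With $\nu_x$ as in Remark \ref{rmk:ext}, define
\begin{align}\label{eq:H}
H(x,y):=\nu_x(\tilde G(\cdot,y)),\qquad0<|x|<1,\quad|x-y|>2\eta_1|x|^{2m}.
\end{align}
By (ii), for each $\sigma$ and small $x$ the same formula defines $H$ for $|x-y|>2|x|^\sigma$. The function $H+\tilde G$ is a joint solution, that is,
\begin{align}\label{eq:Heq}
\D_xH=V_1(x)H+h(x)\tilde G,\qquad P_{2,y}H=0 .
\end{align}

If $\kappa$ is small, Schauder estimates and Lemma \ref{lem:Runge} give $v_0,v_1,\dots,v_n\in S_2(O)$ which are close to $1,x_1,\dots,x_n$ in $C^2(B_2)$. We set
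\[
b_i:=Tv_i-v_i,\qquad p:=b_0/v_0 .
\]
These functions are smooth in $B_1$, and $P_1b_i=-hv_i$. By (ii), the functions $b_i$, $p$ and $h$ are flat at $0$.

\subsection{A family of negatively curved metrics}
For $0<\tau\leq1$ and $0<|x|<2$ we define
\[
\psi_\tau(t):=\tau\log(1+e^{t/\tau}),\qquad\rho_\tau(x):=\eta\,e^{-|x|}\big(|x|\,\psi_\tau(2+\log|x|)\big)^m,\qquad g_\tau:=\rho_\tau^{-2}dx^2 .
\]
We usually drop the index $\tau$. Constants $C$ do not depend on $\tau$ or $\eta$. Constants $C'$ may depend on $V_1,V_2,T$ and $\eta$, but not on $\tau$.

As $\tau\downarrow0$, $\psi_\tau(t)$ decreases strictly to $\max(t,0)$. Hence $\rho_\tau\to0$ in $B_{1/10}\setminus\{0\}$. For fixed $\tau$, $\rho_\tau$ vanishes to finite order at $0$. We also have $\rho\leq C\eta$, and on $B_1$
\begin{align}\label{eq:lower}
\rho_\tau(x)\geq\eta|x|^{2m}/3\qquad\mbox{if }\tau=1\mbox{ or }|x|\geq1/2 .
\end{align}

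The function $\log\psi_\tau$ is increasing and concave, and its $k$-th derivative is at most $C_k\psi_\tau^{-k}$ in modulus. Write $s=\log|x|$ and $\varphi=\log\rho-s$, so that $g=e^{-2\varphi}(ds^2+g_{S^{n-1}})$. Then $\varphi'\geq2$ and $\varphi''\leq-|x|$. In particular $\rho$ increases with $|x|$. The sectional curvatures of this warped product are convex combinations of $e^{2\varphi}\varphi''$ and $e^{2\varphi}(1-\varphi'^2)$. They are therefore at most $-\rho^2/2$.

Furthermore, $|\nabla^k\log\rho|\leq C_k(\eta/\rho)^{k/m}$ for $k\geq1$. Thus, when the ball $B(x,\rho(x)^{1/m})$ is rescaled to unit size, a constant multiple of $g$ is $O(\eta^{1/m})$-close to the Euclidean metric in every $C^k$. We put
\[
\eps:=\rho(x)^{1-1/m}\leq\rho(x)^{8/9},\qquad L:=\rho(x)^{-2/3},
\]
and work in the region $|x|<1$, $|x-y|\leq4\rho(x)^{1/3}$. There the $g$-distance $\ell(x,y)$ is smooth off the diagonal. The ratios $\rho(y)/\rho(x)$ and $\ell\rho(x)/|x-y|$ tend to one as $\eta\to0$, uniformly in $\tau$. From now on $\rho$ means $\rho(x)$.

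\begin{lem}\label{lem:geom}
Let $\Box:=\D_{g,x}-\D_{g,y}$ and $\omega:=\Box\ell$. In the above region, for $\ell\geq1$,
\begin{align}\label{eq:geom}
\Hess\ell\big((\zeta_1,\zeta_2),(\zeta_1,\zeta_2)\big)\geq C^{-1}\rho^2|\zeta_2^\perp|_g^2,\qquad|\omega|\leq C\eps^3\ell^2,\qquad|\Box\omega|\leq C\eps^3 ,
\end{align}
where $\zeta_2^\perp$ is the component orthogonal to the geodesic from $x$ to $y$.
\end{lem}

\begin{proof}
By the second variation formula, the Hessian is the index form of the normal Jacobi field $J$ with end values $\zeta_1^\perp,\zeta_2^\perp$. It is at least $\int_0^\ell|J'|^2+C^{-1}\rho^2|J|^2\geq C^{-1}\rho^2|J(\ell)|^2$.

For the other bounds freeze $\eps$. The metric $\eps^2g$ has bounded geometry at unit scale. Let $d$ be its distance and $\Box'$ its operator. The function $d\,\Box'd=\frac12\Box'(d^2)$ is smooth, and it is $O(d^2)$ because $\frac12\D(d^2)=n+O(d^2)$ in each variable. It changes sign when $x$ and $y$ are interchanged, so it is in fact $O(d^3)$. Hence $|\nabla^k\Box'd|\leq Cd^{2-k}$ for $k\leq2$. Scaling back gives the claim.
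\end{proof}

\begin{lem}\label{lem:cont}
For every $\tau\in(0,1]$, $H$ extends as a smooth solution of \eqref{eq:Heq} to the set $\mathcal D_\tau$ of all $(x,y)$ such that $0<|x|<1$ and $y\in\R^n$ lies outside the closed $g_\tau$-ball of radius one about $x$.
\end{lem}

\begin{proof}
Extensions are unique, by unique continuation in $y$. Fix $\tau_0>0$. By \eqref{eq:lower} and (ii), $H$ is already defined on $\mathcal D_1$, and on the part of $\mathcal D_{\tau_0}$ where $x$ lies outside a compact shell $\{r_0\leq|x|\leq1/2\}$. Let $\tau_*$ be the infimum of those $\tau\geq\tau_0$ for which $H$ extends to $\mathcal D_\tau$. Then $H$ extends to $\mathcal D_{\tau_*}$.

By \eqref{eq:geom} and Lemma \ref{lem:Hartogs}, $H+\tilde G$ extends across each point of the hypersurface $\{\ell_{\tau_*}=1\}$. We take the neighbourhoods to be products in a collar of this hypersurface. Then each component of the intersection of two of them meets $\mathcal D_{\tau_*}$, so the local extensions agree. By compactness of a slightly larger shell, $\tau_*>\tau_0$ is impossible.
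\end{proof}

\subsection{A Pestov type identity}
Let $DF:=(\nabla_xF,-\nabla_yF)$, with gradients taken in $g$. This is the gradient for the indefinite metric $\langle\cdot,\cdot\rangle=g\oplus(-g)$, whose Laplacian is $\Box$ and whose connection is that of $g\oplus g$. The field $X:=D\ell$ satisfies $X\ell=0$ and $\di X=\omega$. We put $\tilde X:=X+\omega/2$, $\beta:=1-1/\ell$ and $\beta':=\ell^{-2}$.

\begin{lem}\label{lem:Pestov}
Let $F$ be smooth and compactly supported in the part $\{\ell\geq1\}$ of the above region. It need not vanish at $\ell=1$. Then, with the volume form of $g\oplus g$,
\[
\int\beta'(\tilde XF)^2+\beta\Hess\ell(DF,DF)=-\int\beta\,\Box F\,\tilde XF+\frac14\int\beta\,(\Box\omega)F^2 .
\]
\end{lem}

\begin{proof}
Direct differentiation gives
\[
\Box F\,\tilde XF=\di\Big(XF\,DF-\tfrac12\langle DF,DF\rangle X+\tfrac14\omega D(F^2)-\tfrac14F^2D\omega\Big)-\Hess\ell(DF,DF)+\tfrac14(\Box\omega)F^2 .
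\]
Multiply by $\beta$, which vanishes at $\ell=1$, and integrate. The divergence contributes
\[
-\int\beta'\big((XF)^2+\tfrac14\omega X(F^2)-\tfrac14F^2X\omega\big).
\]
Since $X$ is tangent to the level sets of $\ell$,
\[
0=\int\di(\beta'\omega F^2X)=\int\beta'\big(\omega X(F^2)+F^2X\omega+\omega^2F^2\big).
\]
So the contribution of the divergence equals $-\int\beta'(\tilde XF)^2$.
\end{proof}

\subsection{The uniform estimate}

\begin{proof}[Proof of Theorem \ref{thm:SUCP}]
Fix $\tau$. By Lemma \ref{lem:cont}, applied with a smaller parameter, $H$ is smooth up to $\ell=1$. Define
\[
U:=(\rho(x)\rho(y))^{\frac{n-2}2}H,\qquad\alpha(x)^2:=\int_{\{1<\ell<4\}}\beta\,U^2\,dV_g(y),\qquad I:=\int_{B_{3/4}}\rho^{2-n}\alpha^2\,dx .
\]
By (ii), \eqref{eq:Heq} and interior estimates, $H$ and its derivatives are $O(|x|^\infty)$ on $\{\ell\geq1\}$. In particular $I<\infty$. We will show that $I\leq C'$.

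By \eqref{eq:lower}, the points under consideration with $1/2\leq|x|\leq15/16$ stay in a fixed compact subset of the domain in \eqref{eq:H}. All their contributions below are therefore bounded by $C'$.

\medskip
\emph{Step 1: The far field.} Let $\chi_x$ be a cut-off which equals one for $\ell\leq2$ and zero for $\ell\geq3$. For solutions of $P_2v=0$ in $B(x,\frac72\rho)$ put $\nu_x'(v):=\int H(x,y)[P_2,\chi_x]v(y)\,dy$. By interior estimates,
\begin{align}\label{eq:nu}
|\nu_x'(v)|\leq C\alpha(x)\sup_{B(x,7\rho/2)}|v| .
\end{align}
If $v\in S_2(O)$, Green's formula allows us to replace $\chi_x$ by a cut-off $\chi\in C_c^\infty(B_3)$ equal to one on $B_2$. Then \eqref{eq:H} gives $\nu_x'(v)=\nu_x(\tilde GP_2(\chi v))=Tv(x)-v(x)$. In particular $|p|\leq C\alpha$.

Since $H(x,\cdot)$ decays at infinity, Green's representation gives $H(x,y)=\nu_x'(\tilde G(\cdot,y))$ for $\ell\geq4$. We write
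\[
\nu_x'(v)=p(x)v(x)+\nu_x'\Big(v-\frac{v(x)}{v_0(x)}v_0\Big)
\]
and apply \eqref{eq:nu} with $v=\tilde G(\cdot,y)$. This yields
\begin{align}\label{eq:far}
|U(x,y)|\leq C\big(|p(x)|\ell^{2-n}+\alpha(x)\ell^{1-n}\big)\qquad\mbox{for }\ell\geq4 .
\end{align}

\medskip
\emph{Step 2: A Poincar\'e inequality.} Let $\Theta(x):=\int_{\{1<\ell<4\}}\beta|\nabla_y^\perp U|_g^2\,dV_g(y)$. We claim that
\begin{align}\label{eq:Poinc}
\alpha^2\leq C(\Theta+p^2).
\end{align}
Fix $x$. Let $S_t$ be the $g$-sphere of radius $t$ about $x$. Let $\bar U(t)$ be the mean of $U(x,\cdot)$ over $S_t$ and $\Phi(t):=\int_{S_t}\p_tU$. We have $|\D_{g,y}U|\leq C\eps^2|U|$, and the mean curvature of $S_t$ is $\frac{n-1}t+O(\eps^2t)$. For a large constant $t_0$ and $1\leq t\leq t_0$ it follows that
\[
|\Phi'(t)|+\big|\bar U'(t)-\Phi(t)/|S_t|\big|\leq C_{t_0}\eps^2\|U\|_{L^2(S_t)} .
\]
By \eqref{eq:far} and interior estimates, $|\bar U(t_0)|+|\Phi(t_0)|\leq C(|p|+\alpha/t_0)$. By \eqref{eq:far} and the Cauchy--Schwarz inequality,
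\[
\int_t^{t_0}\|U\|_{L^2(S_{t'})}dt'\leq C_{t_0}\alpha\big(1+|\log(t-1)|^{1/2}\big).
\]
We integrate inwards from $t_0$, using $\int_1^\infty t^{1-n}dt<\infty$, and obtain
\[
\Big(\int_1^4(t-1)\bar U(t)^2dt\Big)^{1/2}\leq C|p|+\big(C/t_0+C_{t_0}\eps^2\big)\alpha .
\]
The Poincar\'e inequality on the spheres bounds the weighted norm of $U-\bar U$ by $C\Theta^{1/2}$. Choosing first $t_0$ large and then $\eta$ small gives \eqref{eq:Poinc}.

\medskip
\emph{Step 3: Application of the Pestov identity.} With $k=\frac{n-2}{2}$, the conformal transformation law reads $\D_g(\rho^kv)=\rho^{k+2}\D v+W_g\rho^kv$. Here $W_g$ is a constant multiple of the scalar curvature, so $|W_g|\leq C\eps^2$ and $|W_g(x)-W_g(y)|\leq C\eps^3\ell\leq C\rho^2$. Thus \eqref{eq:Heq} gives
\begin{align}\label{eq:BoxU}
|\Box U|\leq C\rho^2\big(|U|+|h(x)|\ell^{2-n}\big),\qquad|(\D_{g,x}+\D_{g,y})U|\leq C\eps^2|U|+C\rho^2|h(x)|\ell^{2-n}.
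\end{align}
Let $\chi(x,y):=\chi_0(|x-y|\rho^{-1/3})\chi_1(x)$. Here $\chi_0$ equals one on $[0,1]$ and zero on $[2,\infty)$, and $\chi_1\in C_c^\infty(B_{7/8})$ equals one on $B_{3/4}$. We apply Lemma \ref{lem:Pestov} to $F=\chi U$. This is allowed because of the rapid decay as $x\to0$. By \eqref{eq:geom} the Hessian term is at least $C^{-1}\int_{B_{3/4}}\rho^{2-n}\Theta\,dx$.

On the right hand side we split $\Box F=\chi\Box U+[\Box,\chi]U$. For the first part we use
\[
\beta|\chi\Box U||\tilde XF|\leq\beta'(\tilde XF)^2+\beta\ell^2\chi^2|\Box U|^2 ,
\]
and absorb the first summand. Since $\ell\leq CL$ and $\eps^3\leq\rho^{8/3}$, we have by \eqref{eq:geom} and \eqref{eq:BoxU}
\[
\beta\ell^2|\Box U|^2+\beta|\Box\omega|U^2\leq C\rho^{8/3}\beta U^2+C\rho^4h^2\ell^{6-2n}.
\]
By \eqref{eq:far}, the integral of this with respect to $dV_g(y)$ is at most
\[
C\rho^{8/3}(\alpha^2+Lp^2)+C\rho^4L^3h^2=C\rho^{8/3}\alpha^2+C\rho^2(p^2+h^2).
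\]

Derivatives of $\chi_1$ contribute at most $C'$. Derivatives of $\chi_0$ are supported where $\ell$ is comparable to $L$. There $|\omega|+\eps\leq CL^{-1}$, so that
\[
|[\Box,\chi]U||\tilde XF|\leq C\big(L^{-1}|\nabla U|_{g\oplus g}^2+L^{-3}U^2\big).
\]
We use Caccioppoli's inequality at scale $L$, based on the second bound in \eqref{eq:BoxU}. It allows us to replace the last expression, under the integral, by $C(L^{-3}U^2+\rho^4L^{5-2n}h^2)$ on a slightly larger shell. By \eqref{eq:far} and $n\geq3$, the integral of this with respect to $dV_g(y)$ is at most
\[
C\big(L^{-1-n}\alpha^2+L^{1-n}p^2+\rho^4L^{5-n}h^2\big)\leq C\rho^{8/3}\alpha^2+C\rho^{4/3}(p^2+h^2).
\]
We integrate with respect to $dV_g(x)=\rho^{-n}dx$ and use \eqref{eq:Poinc} and $\rho\leq C\eta$. The result is
\begin{align}\label{eq:I}
I\leq C'+C\eta^{2/3}I+C\int_{B_{3/4}}\rho^{4/3-n}(p^2+h^2)\,dx .
\end{align}

\medskip
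\emph{Step 4: The low order moments.} For $1\leq i\leq n$ let $\xi_i:=v_i/v_0$ and $d_i:=b_i-\xi_ib_0$. From $P_1b_i=-hv_i$ and $\di(v_0^2\nabla\xi_i)=0$ we get
\begin{align}\label{eq:d}
P_1d_i=2v_0\nabla\xi_i\cdot\nabla p .
\end{align}
Since $d_i(x)=\nu_x'(v_i-\xi_i(x)v_0)$, the bound \eqref{eq:nu} gives $|d_i|\leq C\rho\alpha$. For $0<|x|\leq3/4$ and $r:=\rho(x)^{1/m}$ we thus have
\[
\|d_i\|_{L^2(B(x,r))}\leq(CI^{1/2}+C')\rho^{n/2}.
\]
The $d_i$ are smooth in $B_1$ and do not depend on $\tau$. By Taylor's formula of order $J:=mn+3$, for $k\leq3$,
\[
|\nabla^kd_i(x)|\leq Cr^{-3-n/2}\|d_i\|_{L^2(B(x,r))}+C'r^{J-3}\leq(CI^{1/2}+C')\rho^{n/2-1/3}.
\]
Here we used $(3+n/2)/m\leq1/3$.

The Jacobian of $(\xi_1,\dots,\xi_n)$ is close to the identity. So by \eqref{eq:d} the same bound holds for $\nabla p$ and $\nabla^2p$. It holds for $p$ too, by integration along a ray, because $p(0)=0$ and $\rho$ increases with $|x|$. Finally $h=-P_1(pv_0)/v_0$. Hence
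\begin{align}\label{eq:ph}
|p|+|h|\leq(CI^{1/2}+C')\rho^{n/2-1/3}\qquad\mbox{in }B_{3/4}\setminus\{0\}.
\end{align}

\medskip
\emph{Step 5: Conclusion.} Inserting \eqref{eq:ph} into \eqref{eq:I} gives $I\leq C'+C\eta^{2/3}I$. For $\eta$ small in terms of $n$ it follows that $I\leq C'$. Then \eqref{eq:ph} shows that $|h|\leq C'\rho_\tau^{n/2-1/3}$ for every $\tau$. Letting $\tau\to0$ we obtain $h=0$ in $B_{1/10}$.
\end{proof}

\section{Global Uniqueness -- Resolution of the Question (Q1)}\label{sec:proofs}

\begin{prop}\label{prop:local}
In the setting of Section \ref{sec:transfer}, in both cases \textup{(a)} and \textup{(b)}, we have $V_1=V_2$ near $0$.
\end{prop}

\begin{proof}
In case (a), Proposition \ref{prop:infinite} gives hypothesis (ii) of Theorem \ref{thm:SUCP} at every small scale. Taken with $\sigma=m_1+1$, it also gives hypothesis (i) at all sufficiently small scales.

In case (b), fix a small $\delta$ and then a small scale. Choose $b$ with $|b|=4n\delta$ and $B(b,4n\delta)\subset Z$. The points $b$ and $a_i:=b+\delta e_i$ form a $\delta$-cluster. By Corollary \ref{cor:start}, $N(\cdot,C\delta^2)$ is bounded on its annulus. On $B(b,4n\delta)$ we have $N=0$.

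We map $B(b,100n\delta)$ onto $B_1$ by a translation and a dilation. Then $N(\cdot,C\delta)$ is bounded on $B_1$ and $N=0$ on $B_{1/25}$. If $C\delta\leq\eta_125^{-m_1}$, Theorem \ref{thm:SUCP} applies. It gives $V_1=V_2$ in $B(b,10n\delta)$, which contains $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The bulk potential.} By Proposition \ref{prop:local}, $V_1=V_2$ near a density point of $E$. Let $\mathcal U$ be the component containing this point of the interior of $\{x\in\Omega_1\cap\Omega_2:V_1(x)=V_2(x)\}$. On $\mathcal U\times\mathcal U$ the difference $G_1-G_2$ solves the homogeneous equation in each variable. It vanishes on the square of a set of positive measure, so it vanishes identically.

Suppose that $\p\mathcal U$ meets $\Omega_1\cap\Omega_2$. Then some ball in $\mathcal U$ touches $\p\mathcal U$ at a point of $\Omega_1\cap\Omega_2$. Case (b) of Proposition \ref{prop:local}, with $E$ replaced by $\mathcal U$, shows that this point lies in $\mathcal U$. This is a contradiction. So $\mathcal U$ is a component of $\Omega_1\cap\Omega_2$.

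\medskip
\emph{Step 2: The domain.} We use singular solutions, in the spirit of \cite{I88}. If $\mathcal U\neq\Omega_2$, there is a point $x_0\in\p\mathcal U\cap\Omega_2$, and it lies on $\p\Omega_1$. Choose a neighbourhood $\mathcal O\subset\Omega_2$ of $x_0$ such that $\mathcal O\cap\Omega_1$ is connected and $G_2>0$ on $\mathcal O\times\mathcal O$. Then $\mathcal O\cap\Omega_1\subset\mathcal U$.

For $y\in\mathcal O\cap\Omega_1$ the function $G_2(\cdot,y)$ satisfies the boundary conditions of the first configuration on $\mathcal O\cap\p\Omega_1$. By positivity, almost every $x$ in this set belongs to $\Sigma_1$. For almost every such $x$ we thus have $\p_{\nu(x)}G_2(x,y)+q_1(x)G_2(x,y)=0$ for all $y\in\mathcal O\cap\Omega_1$. As $y\to x$ along the normal, the first term has size $|x-y|^{1-n}$ and the second is $O(|x-y|^{2-n})$. This is impossible. Hence $\mathcal U=\Omega_2$, and by symmetry $\mathcal U=\Omega_1$.

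\medskip
\emph{Step 3: The boundary conditions.} The functions $G_1f=G_2f$ with $f\in C_c^\infty(\Omega_1)$ are dense in $\mathcal H_1$ and in $\mathcal H_2$. So $\mathcal H_1=\mathcal H_2$. This space contains every smooth function whose trace has compact support in $\Sigma_1$ or in $\Sigma_2$. Hence $\Sigma_1=\Sigma_2$ up to a null set. Subtracting the two weak formulations and using density again, we get $\int_{\Sigma_1}(q_1-q_2)uv=0$ for all $u,v\in\mathcal H_1$. Thus $q_1=q_2$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cond}]
The Green's function of the conductivity problem is $\gamma(x)^{-1/2}G(x,y)\gamma(y)^{-1/2}$. Here $G$ belongs to the configuration with bulk potential $\gamma^{-1/2}\D\gamma^{1/2}$ and boundary potential $(q-\frac12\p_\nu\gamma)/\gamma$. Suppose that two sets of data agree. The singularity on the diagonal shows that $\gamma_1=\gamma_2$ at the density points of $E$. Hence $G_1=G_2$ a.e.\ on $E\times E$, and Theorem \ref{thm:main} applies. Now $\gamma_1^{1/2}-\gamma_2^{1/2}$ solves a Schr\"odinger equation and vanishes on a set of positive measure. So $\gamma_1=\gamma_2$, and then $q_1=q_2$.
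\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bdry}]
On $\Sigma'$ the map $\Lambda_j$ is a pseudodifferential operator whose full symbol does not depend on the boundary conditions elsewhere. By the standard boundary determination \cite{LU89, DKSU09}, $V_1-V_2$ is flat on $\Sigma'$. We attach a small smooth bump $E$ to $\Omega$ along a compact subset of $\Sigma'$, with a Dirichlet condition on the new boundary. We extend $V_1,V_2$ smoothly so that they agree on $E$.

Add $t\chi$ to both potentials, where $0\leq\chi\in C_c^\infty(E)$ and $\chi\not\equiv0$. For $t=i$ both extended problems are uniquely solvable, as one sees by taking imaginary parts and using unique continuation. By the analytic Fredholm theorem this also holds for some real $t$, which we fix.

Let $u_1$ solve the first extended problem with a source in $E$. Inside $\Omega$, replace it by the solution for $(V_2,q_2)$ with the same trace on $\p\Omega\setminus\Sigma$. Since $\Lambda_1=\Lambda_2$, the result solves the second extended problem. Thus $\mathcal S_1^E=\mathcal S_2^E$, and Theorem \ref{thm:main} gives the claim.
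\end{proof}

\end{document}
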